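# Excellence of Berkovich spaces over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract**

Affinoid algebras over a non-archimedean field are excellent, and so are the rings of holomorphic functions on closed polydiscs. For Berkovich spaces over $\mathbb Z$, Poineau proved that the local rings are excellent.

We prove that every overconvergent affinoid algebra over $\mathbb Z$, or over the hybrid complex numbers, is excellent, and that restriction maps are regular. This includes Harbater's rings of convergent arithmetic power series in any number of variables. The proof rests on a Jacobian criterion, which uses ordinary derivatives in characteristic $0$ and Frobenius–Witt derivatives in characteristic $p$.

We deduce that singular loci are analytic, that normalizations exist, and that hybrid analytic spaces admit resolutions of singularities. Over $\mathbb Z$, we resolve singularities outside a locally finite set of fibers of positive characteristic.

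## 1 Introduction

A Berkovich space over $\mathbb Z$ [Ber90, LP24] contains a complex analytic space and a $p$-adic analytic space for every prime $p$. Over each of these fields, the study of singularities goes through one theorem: the ring of functions on a suitable compact set is excellent, and it maps regularly to the local rings. Over $\mathbb C$, this comes from the work of Frisch, Siu and Scheja–Storch [Fri67, Siu69, SS72]. Over non-archimedean fields, it comes from that of Kiehl and Ducros [Kie69, Duc09]. We settle the corresponding problem over $\mathbb Z$, and for hybrid spaces.

Throughout, $A$ is either $\mathbb Z$ or $\mathbb C$, with the norm $\|a\|:=\max(1,|a|)$ for $a\neq0$. This is the usual absolute value on $\mathbb Z$ and the *hybrid* norm on $\mathbb C$. An *affinoid* is a closed analytic subspace of a closed polydisc over $A$, with overconvergent functions (Definition 3.2). Every point of an $A$-analytic space has a basis of affinoid neighborhoods.

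**Theorem 1.1. (Theorem 4.6)** *Let $X$ be an $A$-analytic space, and $V\subseteq X$ an affinoid. Then $\mathcal O(V)$ is an excellent ring of finite Krull dimension. For every point $x\in V$ and every affinoid $V'\subseteq V$, the maps $\mathcal O(V)\to\mathcal O_{X,x}$ and $\mathcal O(V)\to\mathcal O(V')$ are regular.*

Polydiscs of small radii give the following concrete case.

**Corollary 1.2.** *Let $r_1,\dots,r_n\in(0,1)$. The series in $\mathbb Z[[T_1,\dots,T_n]]$ which converge near the closed complex polydisc of polyradius $(r_1,\dots,r_n)$ form an excellent ring.*

Harbater introduced and analyzed these rings for $n=1$ [Har84a, Har84b]. The closest earlier results in higher dimension are the excellence of the stalks $\mathcal O_{X,x}$, due to Poineau [Poi13], and the Noetherianness of the rings in Corollary 1.2 and of variants with denominators, due to Lemanissier–Poineau [LP24, §8.5]. Excellence of a stalk does not by itself control singularities nearby, since nearby stalks are not its localizations. The regular maps of Theorem 1.1 supply this control.

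**Theorem 1.3. (Theorems 5.1 and 5.4)** *Let $X$ be an $A$-analytic space. Its non-regular, non-normal, non-reduced and non-Cohen–Macaulay loci are closed analytic subsets. If $X$ is reduced, then it has a normalization, which is finite over $X$.*

Together with Temkin's functorial desingularization of schemes [Tem12], Theorem 1.1 also gives an analogue of Hironaka's theorem.

**Theorem 1.4. (Theorem 5.5)** *Let $X$ be a reduced $A$-analytic space. There is a modification $X'\to X$, which is an isomorphism over the regular locus, such that*

- *if $A=\mathbb C$, then $X'$ is regular;*
- *if $A=\mathbb Z$, then over any compact subset of $X$, the singular points of $X'$ lie in finitely many fibers $\{p=0\}$, with $p$ prime.*

**Warning 1.5.** We make no claim about resolving the remaining singularities, which include those of arbitrary varieties over $\mathbb F_p$.

Finally, we obtain a form of Artin's approximation theorem [Art68] which preserves integrality. Poineau's version for stalks [Poi13] allows denominators in the solutions.

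**Theorem 1.6. (Theorem A.1)** *Consider a finite system of convergent power series equations with integer coefficients. Every formal solution with integer coefficients and no constant term can be approximated, to any order, by convergent solutions with integer coefficients.*

The proof of Theorem 1.1 has two parts. The first is a criterion for excellence and for regularity of maps. For $\mathbb Q$-algebras, it is a form of the weak Jacobian condition of Matsumura, Mizutani and Nomura [Mat80, §40]. At primes containing $p$, we use the Frobenius–Witt derivations of Saito [Sai22], through the mixed Jacobian matrix of Hochster–Jeffries [HJ24].

The second part is Noetherianness for *all* polyradii. This is needed because neighborhoods of points are embedded in polydiscs with radii on both sides of $1$. We treat the ultrametric points by a division algorithm, and the archimedean points by the Jacobian condition and o-minimality.

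Analytic spaces and their morphisms are understood in the sense of [LP24]. Sections of a sheaf over a compact set are germs along that set. Regular rings are Noetherian, and a ring map is *regular* if it is flat with geometrically regular fibers. We write $k(P)$ for the residue field at a prime ideal $P$.

## 2 A Jacobian criterion for excellence

In this section, we isolate a class of rings with coordinates for which excellence (Theorem 2.8) and regularity of maps (Proposition 2.7) are automatic.

**Definition 2.1.** *A* framed ring *is a $\mathbb Z$-torsion-free ring $R$, with elements $T_1,\dots,T_n$ and derivations $\partial_1,\dots,\partial_n:R\to R$, such that*

- *$(\partial_iT_j)$ is the identity matrix;*
- *for every prime $p$, every element of $R/p$ is uniquely of the form $\sum_{\alpha\in\{0,\dots,p-1\}^n}a_\alpha^pT^\alpha$ with $a_\alpha\in R/p$.*

*A* map of framed rings *(with the same $n$) is a ring map which preserves the $T_i$ and commutes with the $\partial_i$.*

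**Remark 2.2.** Localizations of a framed ring $R$ are framed, and so is $R[S]$ with $S$ as an additional coordinate. If $R$ is Noetherian, then its completion along any ideal is framed. Indeed, the completion is flat over $R$, derivations extend by continuity, and completion commutes with pushforward along the finite Frobenius map of $R/p$.

**Construction 2.3.** Let $R$ be a framed ring and $p$ a prime. The module $\Omega_{R/p}$ is free on the $dT_i$, and $df=\sum_i\partial_if\,dT_i$.

The $\mathbb F_p$-algebra $R/p$ is formally smooth. To see this, note that $a\mapsto a^p$ and $X_i\mapsto T_i$ define an isomorphism $(R/p)[X]/(X_i^p-T_i)\to R/p$. Thus a map $u$ out of $R/p$ lifts along a square-zero extension of $\mathbb F_p$-algebras by the formula
$$\sum a_\alpha^pT^\alpha\longmapsto\sum\widetilde{u(a_\alpha)}^{\,p}\,t^\alpha,$$
where tildes denote arbitrary lifts and $t_i$ is a fixed lift of $u(T_i)$.

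By flatness, $R/p^2$ is formally smooth over $\mathbb Z/p^2$ [Sta, Tag 031L]. Hence Frobenius lifts to $R/p^2$. Lifts form a torsor under derivations, so there is a unique lift $\phi$ with $\phi(T_i)=T_i^p$. For the same reason, $\phi$ commutes with maps of framed rings.

Define $\delta_p:R\to R/p$ by $p\,\delta_p(f)=\phi(f)-f^p$. This is a Frobenius–Witt derivation with $\delta_p(p)=1$:
$$\delta_p(fg)=f^p\delta_p(g)+g^p\delta_p(f),\qquad \delta_p(f+g)=\delta_p(f)+\delta_p(g)-\sum_{j=1}^{p-1}\tfrac1p\tbinom pj f^jg^{p-j}.$$
For a prime ideal $P\subseteq R$ and $f\in P$, we set
$$w_P(f):=\begin{cases}(\partial_1f,\dots,\partial_nf)\in k(P)^n&\text{if }\operatorname{char}k(P)=0,\\ \big(\delta_pf,(\partial_1f)^p,\dots,(\partial_nf)^p\big)\in k(P)^{n+1}&\text{if }\operatorname{char}k(P)=p.\end{cases}$$
These vectors are compatible with maps of framed rings. We denote by $\operatorname{rk}(P)$ the dimension of their span, and we put $N_P:=PR_P/P^2R_P$.

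**Lemma 2.4. (cf. [Sai22, HJ24])** *Let $P$ be a prime of a framed ring, and $f_1,\dots,f_h\in P$. If the vectors $w_P(f_j)$ are linearly independent, then so are the classes of the $f_j$ in $N_P$. The converse holds when $\operatorname{char}k(P)=p>0$.*

**Proof.** Put $k:=k(P)$. By the formulas above, $w_P$ induces an additive map on $N_P$. It is linear in characteristic $0$ and Frobenius-linear in characteristic $p$. This gives the first assertion.

In characteristic $p$, consider the linearization $k\otimes_{\mathrm{Frob},k}N_P\to k^{n+1}$. It sends the class of $p$ to $(1,0,\dots,0)$. On the quotients by these two vectors, it is the Frobenius pullback of
$$N_P/(k\cdot p)\xrightarrow{\ d\ }\Omega_{R/p}\otimes k=k^n.$$
This map is injective because $k$ is formally smooth over $\mathbb F_p$ [Mat86, Thm 25.2]. Hence the linearization is injective. □

For a regular framed ring, we therefore have $\operatorname{rk}(P)\le\operatorname{ht}(P)$, with equality in positive residue characteristic.

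**Definition 2.5.** *A framed ring is* Jacobian *if it is regular and $\operatorname{rk}(P)=\operatorname{ht}(P)$ for every prime $P$ of residue characteristic $0$, hence for every prime.*

**Lemma 2.6.** *If $R$ is Jacobian, then so are its localizations and $R[S]$.*

**Proof.** The case of localizations is clear. Let $Q\subseteq R[S]$ be a prime of residue characteristic $0$, and $P:=Q\cap R$. If $Q=P[S]$, then $\operatorname{rk}(Q)\ge\operatorname{rk}(P)=\operatorname{ht}(Q)$. Otherwise $\operatorname{ht}(Q)=\operatorname{ht}(P)+1$, and $Q$ contains some $g$ whose image in $k(P)[S]$ is irreducible. Then $\partial g/\partial S\notin Q$, so $\operatorname{rk}(Q)\ge\operatorname{rk}(P)+1$. □

**Proposition 2.7.** *Let $R\to R'$ be a map of framed rings, with $R$ Jacobian and $R'$ regular. Then this map is regular.*

**Proof.** Let $P'\subseteq R'$ be a prime over $P\subseteq R$, and let $f_1,\dots,f_h\in P$ be a regular system of parameters of $R_P$. The vectors $w_P(f_j)$ are independent, hence so are the $w_{P'}(f_j)$. By Lemma 2.4, the $f_j$ are part of a regular system of parameters of $R'_{P'}$.

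It follows that $R'_{P'}/PR'_{P'}$ is regular. The Koszul complex shows that $\operatorname{Tor}_1^{R_P}(k(P),R'_{P'})=0$, so the local criterion gives flatness. Thus $R\to R'$ is flat with regular fibers.

By Lemma 2.6, the same holds for $R[S_1,\dots,S_m]\to R'[S_1,\dots,S_m]$. Every finite extension $k'$ of $k(P)$ is a residue field of some $R[S_1,\dots,S_m]$, and the corresponding fiber is $R'\otimes_Rk'$. Hence the fibers are geometrically regular. □

**Theorem 2.8.** *Every Jacobian ring $R$ is excellent.*

**Proof.** Being regular, $R$ is universally catenary. The maps $R_P\to\widehat{R_P}$ are regular by Remark 2.2 and Proposition 2.7.

It remains to see that every $R$-algebra of finite type has open regular locus. By Nagata's criterion [Mat86, Thm 24.4] and Lemma 2.6, it suffices to show that $\operatorname{Spec}(R/P)$ has a nonempty regular open subset, for every prime $P$ of every Jacobian ring $R$.

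Choose $f_1,\dots,f_h$ as in the previous proof. Let $\Delta\in R\setminus P$ represent a nonzero maximal minor of $(w_P(f_j))_j$. Choose a multiple $s\notin P$ of $\Delta$ such that the $f_j$ generate $PR[1/s]$. If $Q\supseteq P$ is a prime with $s\notin Q$, then $\Delta$ or a power of it is a nonzero maximal minor of $(w_Q(f_j))_j$. By Lemma 2.4, the ring $R_Q/PR_Q$ is regular. □

## 3 Local rings of affine spaces

In this section, we show that the stalks of analytic affine space are Jacobian (Proposition 3.6). We then draw a first consequence for polydiscs (Lemma 3.7).

Let $\mathbb A^n$ be the space of multiplicative seminorms on $A[T_1,\dots,T_n]$ bounded by $\|\cdot\|$ on $A$. Its functions are the local uniform limits of rational functions without poles. A point $x$ is of one of two kinds:

- *ultrametric*, in which case $|a|_x\le1$ for all $a\in A$;
- *archimedean*, that is, of the form $\iota_\varepsilon(z):f\mapsto|f(z)|^\varepsilon$ with $z\in\mathbb C^n$ and $0<\varepsilon\le1$.

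For $r\in\mathbb R_{>0}^n$, let $D(r)$ be the compact polydisc $\{|T_i|\le r_i\}$. Inequalities and powers of polyradii are taken coordinatewise. We put
$$A\langle\rho\rangle:=\Big\{f=\sum_Ia_IT^I\ \Big|\ \|f\|_\rho:=\sum_I\|a_I\|\rho^I<\infty\Big\},\qquad R_r:=\bigcup_{\rho>r}A\langle\rho\rangle.$$
We use the following foundational results.

**Theorem 3.1. (Poineau, Lemanissier–Poineau)**

1. *The sheaf $\mathcal O$ on $\mathbb A^n$ is coherent, and its stalks are regular local rings. Every increasing sequence of coherent ideals on an open subset is locally stationary* [Poi13].
2. *Let $x\in\mathbb A^n$. After permuting the coordinates, there is $k\le n$ such that the projection $x'\in\mathbb A^k$ of $x$ has the following properties. The ring $C:=\mathcal O_{x'}$ is a field of characteristic $0$, or a discrete valuation ring with a prime number as uniformizer. The residue field of $\mathcal O_x$ is finite over that of $C$. We have $\dim\mathcal O_x=\dim C+n-k$, and $\mathfrak m_x$ is generated by $\mathfrak m_{x'}$ and $n-k$ further elements* ([Poi13], [LP24, Ch. 1]; see also [Brg23, §3]).
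3. *We have $\mathcal O(D(r))=R_r$* ([Poi10, Ch. 3] for $\mathbb Z$; in general, by induction from the description of functions on relative discs in [Poi13]).
4. *Every coherent sheaf on $D(r)$ is generated by its global sections and has no higher cohomology* [LP24, Ch. 8].
5. *Morphisms from an $A$-analytic space to $\mathbb A^m$ correspond to $m$-tuples of global functions, and fiber products exist* [LP24, Ch. 4]. *A function which vanishes at every point is locally nilpotent* [LP24, Ch. 5].

In the terminology of these references, the point $x'$ in (2) is *purement localement transcendant*, and $x$ is *rigide épais* over it.

**Definition 3.2.** *A compact subset $V$ of an $A$-analytic space $X$ is an* affinoid *if there is a closed immersion $j$, from an open neighborhood of $V$ to an open neighborhood of some $D(r)$, such that $V=j^{-1}(D(r))$.*

For instance, let $P_j,Q_l$ be finitely many polynomials, and let $r_i,s_j,t_l>0$. The Laurent domain $\{|T_i|\le r_i,\ |P_j|\le s_j,\ |Q_l|\ge t_l\}\subseteq\mathbb A^n$ is an affinoid, by means of the functions $(T_i,P_j,1/Q_l)$. Such domains give a basis of affinoid neighborhoods of each point of $\mathbb A^n$, and hence of each point of any $A$-analytic space.

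We record some standard consequences of Theorem 3.1(4).

**Lemma 3.3.** *Let $R:=R_r$ and $K:=D(r)$.*

1. *If $J\subseteq R$ is a finitely generated ideal, and $g\in R$ lies in $J\mathcal O_x$ for all $x\in K$, then $g\in J$.*
2. *If $\mathcal J$ is a coherent ideal on $K$, then $\mathcal J(K)$ is finitely generated and generates $\mathcal J$.*
3. *The maps $R\to\mathcal O_x$ for $x\in K$ are flat, and every prime of $R$ is the contraction of a prime of some $\mathcal O_x$.*

*Moreover, in Definition 3.2, there is an ideal $\mathfrak a\subseteq R$ with $\mathcal O(V)=R/\mathfrak a$ and $\mathcal O_{X,x}=\mathcal O_x/\mathfrak a\mathcal O_x$ for all $x\in V$.*

**Proof.** The sheaf of relations among finitely many elements of $R$ is coherent. The vanishing of its $H^1$ gives (1), and its global generation gives the equational criterion for flatness in (3). Assertion (2) follows from global generation, compactness and (1).

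The elements of a prime ideal have a common zero $x\in K$. Otherwise finitely many of them would have none, and they would generate $R$ by (1). Going down for $R\to\mathcal O_x$ now finishes (3).

The last assertion follows by taking sections of the exact sequence defined by the ideal of $j$. □

**Construction 3.4.** By Theorem 3.1(5), we may identify $\mathbb A^n$ with the subspace $\{S=0\}$ of $\mathbb A^{n+1}$, and substitute $T_i+S$ for $T_i$ in any function. Since $S$ is a nonzerodivisor, the formula
$$\partial_if:=\frac{f(T_1,\dots,T_i+S,\dots,T_n)-f(T_1,\dots,T_n)}{S}\bigg|_{S=0}$$
defines a derivation of the sheaf $\mathcal O$. These derivations are compatible with coordinate projections. In particular, $\partial_i$ kills functions pulled back from the other coordinates.

At an archimedean point $x=\iota_\varepsilon(z)$, pullback along $\iota_\varepsilon$ gives a local map $\mathcal O_x\to\mathcal O_{\mathbb C^n,z}$. It takes the $\partial_i$ to the usual partial derivatives.

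**Lemma 3.5.** *The rings $R_r$ and $\mathcal O_x$ are framed.*

**Proof.** We may assume $A=\mathbb Z$. Fix a prime $p$.

The ring $R_r/p$ embeds in $\mathbb F_p[[T]]$, which gives uniqueness in Definition 2.1. For existence, let $f=\sum a_IT^I\in A\langle\rho\rangle$. Let $b_I\in\{0,\dots,p-1\}$ be the residue of $a_I$, and put $g_\alpha:=\sum_Jb_{\alpha+pJ}T^J$. On the support of $g_\alpha$ we have $\rho^{\alpha+pJ}\le\|f\|_\rho$, so $\rho^J$ is bounded there. Hence $g_\alpha\in A\langle\sigma\rangle$ for every $\sigma<\rho$, and $f\equiv\sum g_\alpha^pT^\alpha\pmod p$.

By Theorem 3.1(2), the element $p\in\mathcal O_x$ is a unit or is part of a regular system of parameters. So it is a nonzerodivisor, and $\mathcal O_x/p$ is reduced.

Every germ at $x$ is defined on a Laurent domain. By Lemma 3.3, it lies in the image of a ring map $R_{r'}\to\mathcal O_x$ which sends the variables to rational functions. By the case of $R_{r'}$ and the identity $1/Q=Q^{p-1}/Q^p$, the $T^\alpha$ span $\mathcal O_x/p$ over its subring of $p$-th powers.

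Finally, suppose that $\sum a_\alpha^pT^\alpha=0$ is a nontrivial relation. Take $\alpha$ of maximal total degree with $a_\alpha\ne0$. Applying $\partial^\alpha$ gives $\alpha!\,a_\alpha^p=0$, which contradicts reducedness. □

We will twice use the following fact. If a derivation of a Noetherian ring preserves an ideal, then it preserves each minimal prime of that ideal of residue characteristic $0$. After localizing, this is the familiar statement that derivations of a $\mathbb Q$-algebra preserve its nilradical.

The next proof is the classical argument for rings of power series, cf. [Mat80, §40] and [Poi13].

**Proposition 3.6.** *For every $x\in\mathbb A^n$, the ring $\mathcal O_x$ is Jacobian.*

**Proof.** Take $k$ and $C$ as in Theorem 3.1(2), and put $d:=n-k$. Let $P\subseteq\mathcal O_x$ be a prime of height $h$ and residue characteristic $0$. Let $h'$ be the rank over $k(P)$ of the matrix $(\partial_if)_{i>k,\,f\in P}$. It suffices to show that $h'\ge h$.

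By linear algebra, there are $d-h'$ derivations $\sum_{i>k}a_i\partial_i$ which preserve $P$, and whose coefficient vectors are independent modulo $P$. They extend to $\widehat{\mathcal O}_x$ and preserve any minimal prime $\widehat P$ of $P\widehat{\mathcal O}_x$. Such a prime has height $h$ and lies over $P$. We obtain $d-h'$ derivations of the domain $B:=\widehat{\mathcal O}_x/\widehat P$. They kill $C$, and evaluation on the $T_i$ shows that they are independent over $B$.

We have $\dim B=\dim C+d-h$. Since $B$ has characteristic $0$, there are $y_1,\dots,y_{d-h}\in B$ which, together with the uniformizer of $C$ if there is one, form a system of parameters. The residue extension is finite, so $B$ is finite over $\widehat C[[y_1,\dots,y_{d-h}]]$.

A derivation of $B$ which kills $C$ and the $y_j$ kills the image of this power series ring, by continuity. It then vanishes, since $B$ is a domain of characteristic $0$. Hence $\operatorname{Der}_C(B)$ embeds in $B^{d-h}$, and $d-h'\le d-h$. □

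In particular, by Proposition 2.7, the map $\mathcal O_x\to\mathcal O_{\mathbb C^n,z}$ at an archimedean point is faithfully flat.

The following lemma does not assume that $R_r$ is Noetherian.

**Lemma 3.7.** *Let $P$ be a prime of $R:=R_r$ of residue characteristic $0$, and $h:=\operatorname{rk}(P)$. Let $f_1,\dots,f_h\in P$ be such that some $h\times h$ minor $\Delta$ of $(\partial_if_j)$ lies outside $P$. Then $f_1,\dots,f_h$ generate $PR_P$.*

**Proof.** We may assume that $\Delta$ involves $\partial_1,\dots,\partial_h$. For $h<l\le n$, let $D_l(g)$ be the Jacobian determinant of $(f_1,\dots,f_h,g)$ with respect to $(\partial_1,\dots,\partial_h,\partial_l)$. Then
$$D_l=\Delta\,\partial_l+\sum_{i\le h}c_{li}\,\partial_i\qquad(c_{li}\in R)$$
is a derivation, and $D_l(P)\subseteq P$ by the definition of $h$.

By Lemma 3.3, there is a prime $Q$ of some $\mathcal O_x$ lying over $P$. We may take $Q$ minimal over $P\mathcal O_x$. Then $D_l(Q)\subseteq Q$ for all $l$. These are $n-h$ independent linear conditions on the vectors $w_Q(g)$, so $\operatorname{rk}(Q)=h$.

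By Proposition 3.6 and Lemma 2.4, the $f_j$ form a regular system of parameters of $(\mathcal O_x)_Q$. In particular, they generate $P(\mathcal O_x)_Q$. We conclude by faithful flatness of $R_P\to(\mathcal O_x)_Q$. □

## 4 Excellence of affinoid algebras

In this section, we show that $R_r$ is Noetherian for every $r$ (Proposition 4.5), and deduce the main theorem (Theorem 4.6). We fix $r$, and write $R:=R_r$ and $K:=D(r)$.

Nonzero elements of $A$ have norm at least $1$. This has two consequences for $f\in A\langle\rho\rangle$:

- for each $c>0$, only finitely many exponents $I$ of $f$ satisfy $\rho^I\ge c$;
- $f\in A\langle\rho^t\rangle$ for all real $t\ge1$, since $\|a_I\|\rho^{tI}\le(\|a_I\|\rho^I)^t$.

We begin with the ultrametric points.

**Construction 4.1.** Let $R^{\mathrm{um}}$ be the directed union of the rings $A\langle\rho^t\rangle$, over $\rho>r$ and $t\ge1$. For every ultrametric $x\in K$, the map $R\to\mathcal O_x$ extends to $R^{\mathrm{um}}$.

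Indeed, let $f=\sum a_IT^I\in A\langle\rho^t\rangle$, and choose $r<\sigma<\rho$. On the neighborhood $\{|T_i|<\sigma_i,\ |2|<2^{1/t}\}$ of $x$, we have
$$|a_IT^I|\le\|a_I\|^{1/t}\sigma^I\le\|f\|_{\rho^t}^{1/t}\,(\sigma/\rho)^I.$$
So $f$ converges uniformly there.

The next proof adapts the standard bases of Hironaka and Grauert. The freedom to increase $t$ absorbs the growth of the coefficients.

**Lemma 4.2.** *The ring $R^{\mathrm{um}}$ is Noetherian.*

**Proof.** Fix $\lambda\in\mathbb R_{>0}^n$ with $\mathbb Q$-linearly independent entries. Order the exponents $I\in\mathbb N^n$ by comparing the pairs $(r^I,\lambda\cdot I)$ lexicographically. This is a total order compatible with addition. Every nonzero $f\in R^{\mathrm{um}}$ has a term $\operatorname{in}(f)$ with largest exponent.

Let $\mathfrak b\subseteq R^{\mathrm{um}}$ be an ideal. Let $L_I\subseteq A$ consist of $0$ and those $a$ such that $aT^I=\operatorname{in}(f)$ for some $f\in\mathfrak b$. Then $\bigoplus L_IT^I$ is an ideal of $A[T]$. It is finitely generated, so there is an integer $N$ such that $L_I=L_{\min(I,N)}$ for all $I$, the minimum being coordinatewise.

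Each $L_I$ is principal. Hence there are $g_1,\dots,g_m\in\mathfrak b$, with $\operatorname{in}(g_j)=c_jT^{I_j}$, such that the leading term of each nonzero element of $\mathfrak b$ is divisible by some $\operatorname{in}(g_j)$. When $A=\mathbb C$, we take $c_j=1$. In both cases, $\|q\|\le\|qc_j\|$ for all $q\in A$.

We claim that the $g_j$ generate $\mathfrak b$. Fix $f\in\mathfrak b$, and put $\rho(\eta):=(r_ie^{\eta\lambda_i})_i$. Choose $\eta_0>0$ and $t_0\ge1$ such that $f$ and all $g_j$ lie in $A\langle\rho(\eta_0)^{t_0}\rangle$.

For small $\eta\in(0,\eta_0]$, every exponent $I\ne I_j$ of $g_j$ satisfies $\rho(\eta)^I<\rho(\eta)^{I_j}$. Indeed, all but finitely many satisfy $\rho(\eta_0)^I<r^{I_j}$, and for the others this follows from the definition of the order. Fix such an $\eta$. By dominated convergence, for large $t\ge t_0$, the polyradius $\sigma:=\rho(\eta)^t$ satisfies
$$\|g_j-\operatorname{in}(g_j)\|_\sigma\le\tfrac12\sigma^{I_j}\qquad\text{for all }j.$$

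Put $f_0:=f$. If $f_\nu\ne0$, write $\operatorname{in}(f_\nu)=qT^J\operatorname{in}(g_j)$, and put $f_{\nu+1}:=f_\nu-qT^Jg_j\in\mathfrak b$. If the process stops, we are done. Otherwise, we have
$$\|f_{\nu+1}\|_\sigma\le\|f_\nu\|_\sigma-\tfrac12\|\operatorname{in}(f_\nu)\|_\sigma,\qquad \|qT^J\|_\sigma\le\sigma^{-I_j}\|\operatorname{in}(f_\nu)\|_\sigma.$$
The first inequality shows that $\sum_\nu\|\operatorname{in}(f_\nu)\|_\sigma<\infty$. By the second, the multipliers of $g_j$ sum to some $q_j\in A\langle\sigma\rangle$, and $f_\nu$ tends to $f-\sum q_jg_j$.

Every exponent $I$ of $f_\nu$ satisfies $r^{tI}\le\|\operatorname{in}(f_\nu)\|_\sigma$, and the right side tends to $0$. So each monomial is eventually absent from $f_\nu$. Therefore $f=\sum q_jg_j$. □

We turn to the archimedean points.

**Construction 4.3.** For $\theta>1$, consider the open set
$$U_\theta:=\{z\in\mathbb C^n\mid \text{there is }t\ge1\text{ with }|z_i|<(\theta r_i)^t\text{ for all }i\}.$$
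It shrinks as $\theta$ decreases. If $x=\iota_\varepsilon(z)\in K$, then $z\in U_\theta$ for all $\theta>1$. Every $f\in R$ defines a holomorphic function on $U_\theta$ for $\theta$ close to $1$. Its germ at $z$ is the image of $f$ under $R\to\mathcal O_x\to\mathcal O_{\mathbb C^n,z}$.

These sets are unbounded when some $r_i\ge1$, so Frisch's theorem does not apply to them. We use instead the o-minimality of $\mathbb R_{\mathrm{an},\exp}$, the real field with restricted analytic functions and the exponential [DM94].

**Lemma 4.4.** *Let $f_1,\dots,f_h,\Delta\in R$. For $\theta$ close to $1$, the number of connected components of*
$$M_\theta:=\{z\in U_\theta\mid f_1(z)=\dots=f_h(z)=0,\ \Delta(z)\ne0\}$$
*is bounded independently of $\theta$.*

**Proof.** Choose $\rho>r$ such that all these functions lie in $A\langle\rho\rangle$. Choose $\theta_0>1$ and $\tau$ with $\theta_0r<\tau<\rho$ and $\log\tau_i\in\mathbb Q$. By Gordan's lemma, the monoid $\Lambda:=\{I\in\mathbb N^n\mid\tau^I\le1\}$ is generated by finitely many nonzero elements $u_1,\dots,u_m$.

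Let $f=\sum a_IT^I\in A\langle\rho\rangle$. All but finitely many exponents of $f$ lie in $\Lambda$. For each $I\in\Lambda$, choose $e(I)\in\mathbb N^m$ with $I=\sum_je(I)_ju_j$. The series $F(Y):=\sum_{I\in\Lambda}a_IY^{e(I)}$ converges absolutely when $|Y_j|\le\rho^{u_j}$ for all $j$.

For $z\in U_{\theta_0}$, there is $t\ge1$ such that
$$|z^{u_j}|\le\tau^{tu_j}\le\tau^{u_j}<\rho^{u_j}\qquad\text{for all }j.$$
Thus on $U_{\theta_0}$, the function $f$ is a polynomial plus $F(z^{u_1},\dots,z^{u_m})$, and the arguments of $F$ stay in a compact polydisc inside its domain of convergence. So $f|_{U_{\theta_0}}$ is definable in $\mathbb R_{\mathrm{an},\exp}$.

The family $(U_\theta)$ is definable, hence so is $(M_\theta)_{1<\theta\le\theta_0}$. In an o-minimal structure, the members of a definable family have boundedly many connected components [Dri98, Ch. 3]. □

As in Siu's theorem [Siu69], finiteness of the number of components leads to finite generation.

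**Proposition 4.5.** *The ring $R$ is Noetherian.*

**Proof.** By Cohen's theorem, it suffices to show that every prime $P\subseteq R$ is finitely generated. By Construction 4.1 and Lemma 4.2, there is a finitely generated ideal $J_1\subseteq P$ with $J_1\mathcal O_x=P\mathcal O_x$ at every ultrametric $x\in K$. We construct $J_2\subseteq P$ with the same property at the archimedean points. Then $P=J_1+J_2$ by Lemma 3.3(1).

If $P$ contains a prime number $p$, we take $J_2:=(p)$. Otherwise, choose $f=(f_1,\dots,f_h)$ and $\Delta$ as in Lemma 3.7. The sets $M_\theta$ of Lemma 4.4 are then complex manifolds, and
$$\Pi:=\varprojlim_{\theta\to1}\pi_0(M_\theta)$$
is a finite set. Say that $g\in R$ *vanishes on* $c=(c_\theta)\in\Pi$ if $g|_{c_\theta}=0$ for $\theta$ close to $1$.

For each $c\in\Pi$ on which some $g_c\in P$ does not vanish, Lemma 3.7 gives $s_c\in R\setminus P$ with $s_cg_c\in(f)$. By the identity theorem on the connected manifolds $c_\theta$, the function $s_c$ vanishes on $c$. Put $s:=\Delta\prod_cs_c\notin P$. Then:

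$(*)$ for every $c\in\Pi$, either $s$ vanishes on $c$, or every element of $P$ does.

The coherent ideals $(f\mathcal O:s^N)$ form an increasing sequence on a fixed neighborhood of $K$. By Theorem 3.1(1) and compactness, they agree on $K$ for large $N$. Call the resulting ideal $\mathcal J$, and put $J_2:=\mathcal J(K)$. By Lemma 3.3, the ideal $J_2$ is finitely generated, it generates $\mathcal J$, and $s^NJ_2\subseteq(f)$. Hence $J_2\subseteq P$.

Let $x=\iota_\varepsilon(z)\in K$ and $g\in P$. We claim that $sg$ vanishes on the germ of $\{f=0\}$ at $z$. If not, the curve selection lemma gives a continuous path $\gamma:[0,1)\to\{f=0\}$ with $\gamma(0)=z$, such that $sg$ has no zero on $\gamma((0,1))$. For each $\theta$ and small $u>0$, the point $\gamma(u)$ stays in a single component $c_\theta$ of $M_\theta$. This defines an element of $\Pi$ on which neither $s$ nor $g$ vanishes, contradicting $(*)$.

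By Rückert's Nullstellensatz, $g$ is nilpotent in $(\mathcal O_{\mathbb C^n,z}/(f))[1/s]$. This ring is regular by Lemma 2.4, since $\Delta$ is invertible in it. So $s^mg\in f\mathcal O_{\mathbb C^n,z}$ for some $m$. By faithful flatness, $s^mg\in f\mathcal O_x$. Thus $g\in\mathcal J_x=J_2\mathcal O_x$, as required. □

**Theorem 4.6.** *The ring $R_r$ is Jacobian for every $r$. For every affinoid $V$ of an $A$-analytic space $X$, the ring $\mathcal O(V)$ is excellent of finite Krull dimension. The maps $\mathcal O(V)\to\mathcal O_{X,x}$ for $x\in V$, and $\mathcal O(V)\to\mathcal O(V')$ for affinoids $V'\subseteq V$, are regular.*

**Proof.** The ring $R_r$ is Noetherian by Proposition 4.5. By Lemma 3.3(3), each of its local rings has a flat local map to a regular local ring of dimension at most $n+1$. So $R_r$ is regular, of dimension at most $n+1$. Lemma 3.7 gives $\operatorname{ht}(P)\le\operatorname{rk}(P)$ in residue characteristic $0$. Hence $R_r$ is Jacobian.

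By Theorem 2.8, the ring $R_r$ is excellent. By Proposition 2.7, the maps $R_r\to\mathcal O_x$ are regular. Both statements pass to the quotient $\mathcal O(V)=R_r/\mathfrak a$.

Finally, by Lemma 3.3, every maximal ideal $\mathfrak n$ of $\mathcal O(V')$ is the contraction of $\mathfrak m_x$ for some $x\in V'$. In the sequence
$$\mathcal O(V)\longrightarrow\mathcal O(V')_{\mathfrak n}\longrightarrow\mathcal O_{X,x},$$
the composite is regular and the second map is faithfully flat. So the first map is regular [Mat86, Thm 32.1]. □

For $A=\mathbb Z$ and $r<1$, the ring $R_r$ is the ring in Corollary 1.2, which follows.

## 5 Normalization and resolution

In this section, we transfer constructions on excellent schemes to analytic spaces. The gluing method is the one used over fields, cf. [Duc09, Tem12].

Let $\mathsf P$ be one of the properties regular, normal, reduced or Cohen–Macaulay. It ascends along regular maps and descends along faithfully flat maps. It also defines an open subset of any excellent scheme [EGA, IV, 7.8.3].

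**Theorem 5.1.** *Let $X$ be an $A$-analytic space. The points $x$ at which $\mathcal O_{X,x}$ fails to satisfy $\mathsf P$ form the zero set of a coherent ideal.*

**Proof.** For an affinoid $V$, let $J_V\subseteq\mathcal O(V)$ be the radical ideal of the non-$\mathsf P$ locus. By Theorem 4.6, for $x\in V$, the ideal $J_V\mathcal O_{X,x}$ is radical and defines the non-$\mathsf P$ locus of $\operatorname{Spec}\mathcal O_{X,x}$. So it does not depend on $V$. The coherent ideals $J_V\mathcal O_X$ on the interiors $V^\circ$ therefore glue, and their zero set is the required one. □

**Construction 5.2.** Let $V\subseteq X$ be an affinoid, with $\mathcal O(V)=R_r/\mathfrak a$, and let $Y$ be an $\mathcal O(V)$-scheme of finite type. We define an analytic space $Y^{\mathrm{an}}$ over $V^\circ$.

If $Y=\operatorname{Spec}(R_r[S_1,\dots,S_m]/J)$, let $Y^{\mathrm{an}}\subseteq V^\circ\times\mathbb A^m$ be the closed subspace defined by $J$. By Theorem 3.1(5), it represents the functor sending an analytic space over $V^\circ$ to the set of its $\mathcal O(V)$-morphisms of locally ringed spaces to $Y$. Hence the construction glues, and it is compatible with shrinking $V$.

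The map $Y^{\mathrm{an}}\to Y$ is regular on local rings. Indeed, for $y\in\mathbb A^{n+m}$ above $D(r)$, the map $R_r[S_1,\dots,S_m]\to\mathcal O_y$ is regular by Theorem 4.6, Lemma 2.6 and Proposition 2.7. It remains regular modulo $J$.

If $Y$ is projective over $\mathcal O(V)$, then $Y^{\mathrm{an}}$ is closed in a relative projective space, so $Y^{\mathrm{an}}\to V^\circ$ is topologically proper. If $Y$ is finite, this map also has finite fibers, so it is finite.

By a *modification*, we mean a topologically proper morphism of reduced spaces which is an isomorphism over a dense open subset with dense preimage.

**Lemma 5.3.** *Let $X$ be reduced. Suppose given, for each affinoid $V\subseteq X$, a reduced scheme $Y_V$ which is projective and birational over $\mathcal O(V)$. Suppose that $Y_{V'}\cong Y_V\otimes_{\mathcal O(V)}\mathcal O(V')$ over $\mathcal O(V')$ whenever $V'\subseteq V$. Then the spaces $Y_V^{\mathrm{an}}$ glue to a modification of $X$.*

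**Proof.** The schemes are reduced, separated and birational over the base, so the given isomorphisms are unique. They are therefore transitive. Each intersection $V_1^\circ\cap V_2^\circ$ is covered by interiors of affinoids contained in $V_1\cap V_2$. So the $Y_V^{\mathrm{an}}$ glue to a space over $X$, which is reduced and topologically proper over $X$ by Construction 5.2.

Choose a nonzerodivisor $s\in\mathcal O(V)$ such that $Y_V\to\operatorname{Spec}\mathcal O(V)$ is an isomorphism after inverting $s$. It is a nonzerodivisor on $Y_V$, and by flatness, on $V^\circ$ and $Y_V^{\mathrm{an}}$. By the last assertion of Theorem 3.1(5), the set $\{s\ne0\}$ is dense in both spaces. □

**Theorem 5.4.** *Every reduced $A$-analytic space $X$ has a finite modification $\widetilde X\to X$, with $\widetilde X$ normal, which is an isomorphism over the normal locus.*

**Proof.** Let $B:=\mathcal O(V)$. This is a reduced excellent ring, so its normalization $\widetilde B$ is finite. For a regular map $B\to B'$ of Noetherian rings, the ring $\widetilde B\otimes_BB'$ is normal, and it is finite and birational over $B'$. Hence it is the normalization of $B'$.

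By Theorem 4.6, Lemma 5.3 applies to the schemes $\operatorname{Spec}\widetilde B$. The stated properties follow from Construction 5.2. □

For resolution, we use [Tem12, Thm 1.2.1]. It attaches to every reduced Noetherian quasi-excellent $\mathbb Q$-scheme a finite sequence of blow-ups, with centers over the singular locus, which ends in a regular scheme. The sequence commutes with regular base change, up to empty blow-ups.

**Theorem 5.5.** *Every reduced $A$-analytic space $X$ has a modification $\pi:X'\to X$, an isomorphism over the regular locus, with the following property. For every compact $L\subseteq X$, there is an integer $N\ge1$ such that $X'$ is regular at each point of $\pi^{-1}(L)$ where $N$ does not vanish. In particular, $X'$ is regular when $A=\mathbb C$.*

**Proof.** Let $V$ be an affinoid, and take Temkin's sequence for the excellent scheme $\operatorname{Spec}(\mathcal O(V)\otimes\mathbb Q)$. Starting from $\operatorname{Spec}\mathcal O(V)$, blow up successively the schematic closures of its centers. Call the result $Y_V$.

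All centers lie over the singular locus, which is closed and nowhere dense. So $Y_V$ is reduced, projective and birational over $\mathcal O(V)$, and nothing changes over the regular locus.

Schematic closures and blow-ups of Noetherian schemes commute with flat base change. By Theorem 4.6 and the functoriality of Temkin's sequence, Lemma 5.3 applies. It produces $\pi$.

The singular locus of the excellent scheme $Y_V$ is closed and does not meet $Y_V\otimes\mathbb Q$. It has finitely many irreducible components, so some integer $N_V\ge1$ vanishes on it. By Construction 5.2, the space $Y_V^{\mathrm{an}}$ is regular where $N_V\neq0$. We conclude by covering $L$ with finitely many sets $V^\circ$. □

## Appendix A Artin approximation with integer coefficients

In this section, we apply Theorem 4.6 to the ring $\mathbb Z\{T\}:=\mathbb Z[[T]]\cap\mathbb C\{T\}$ of integral series in $T=(T_1,\dots,T_n)$ which converge near the origin. It is the union of the rings $R_r$ for $A=\mathbb Z$.

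**Theorem A.1.** *Let $F_1,\dots,F_l\in\mathbb Z\{T,Y\}$, where $Y=(Y_1,\dots,Y_m)$. Let $\hat y\in\mathbb Z[[T]]^m$ satisfy $\hat y(0)=0$ and $F_a(T,\hat y)=0$ for all $a$. Then for every $N\ge2$, there is $y\in\mathbb Z\{T\}^m$ with $y\equiv\hat y\pmod{(T)^N}$ and $F_a(T,y)=0$ for all $a$.*

**Proof.** We first treat polynomial equations $F_a\in R_r[Y]$, with no condition on $\hat y(0)$. The map $R_r\to\mathbb Z[[T]]$ is regular by Theorem 4.6 and Proposition 2.7, and it is an isomorphism modulo $(T)^N$. By Popescu's theorem [Pop86], a regular map of Noetherian rings is a filtered colimit of smooth maps. So the given solution factors as
$$R_r[Y]/(F_1,\dots,F_l)\longrightarrow B\longrightarrow\mathbb Z[[T]],$$
with $B$ smooth over $R_r$.

The induced map $B\to R_r/(T)^N$ lifts to an étale $R_r$-algebra $E$ with $E/(T)^N=R_r/(T)^N$ [Sta, Tag 07M7]. By Hensel's lemma, the augmentation $E\to\mathbb Z$ lifts uniquely to an $R_r$-algebra map from $E$ to each of $\mathbb Z[[T]]$, $\mathbb C\{T\}$ and $\mathbb C[[T]]$. These lifts agree by uniqueness, so they land in $\mathbb Z\{T\}$. The composite $B\to E\to\mathbb Z\{T\}$ gives the required solution.

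The general case follows by a standard reduction. In $\mathbb Z[[T,Y]]$, write $F_a=\sum_i(Y_i-\hat y_i)\widehat G_{ai}$. Apply the first case, in the variables $(T,Y)$, to the polynomial equations
$$F_a=\sum_iH_iG_{ai}$$
in the unknowns $H_i$ and $G_{ai}$. We get a solution in $\mathbb Z\{T,Y\}$ with $H_i\equiv Y_i-\hat y_i\pmod{(T,Y)^N}$.

In particular, $H(0,0)=0$ and $(\partial H_i/\partial Y_j)(0,0)$ is the identity matrix. So $H(T,y)=0$ has a unique solution without constant term over each of $\mathbb Z[[T]]$, $\mathbb C\{T\}$ and $\mathbb C[[T]]$. This common solution lies in $\mathbb Z\{T\}^m$, is congruent to $\hat y$ modulo $(T)^N$, and satisfies $F_a(T,y)=0$ for all $a$. □
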